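\documentclass[11pt,onecolumn]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{{\cal K}}
\newcommand{\homo}[1]{{\sf H}_{#1}}
\newcommand{\ann}{\mathrm{a}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Annotating Simplices by Divide and Conquer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\KK$ be a simplicial complex with $n$ simplices whose $p$-th homology
group over $\ZZ_2$ has rank $g$. Busaryev, Cabello, Chen, Dey, and Wang proved that
$O(n^\omega)$ time is enough to find a homology basis and to label the $p$-simplices
with vectors of length $g$, so that the labels along any $p$-cycle add up to the
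coordinates of its class. Here $\omega$ is an exponent for matrix multiplication.
We give a short proof of this theorem that takes only matrix multiplication for granted.\\
\\
The proof is a single induction. We regard the rows of $\partial_p$ and the columns of
$\partial_{p+1}$ as one list of constraints, annotate with respect to one half of the
list, rewrite the other half in the resulting coordinates, and annotate again.
The answer is the product of the two partial answers.
No matrix is decomposed or inverted.
\end{abstract}

\section{Introduction}
Many algorithms in computational topology repeatedly ask for the homology class of a
cycle. They may need to know whether the cycle bounds, or whether it is independent of
cycles selected earlier. Busaryev et al.~\cite{bccdw} showed that one round of
preprocessing, which costs no more than a matrix product, turns such questions into
computations with short vectors. In this paper we simplify the proof of their result.

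\paragraph{Annotation.}
An \emph{annotation} attaches a vector in $(\ZZ_2)^g$ to every $p$-simplex, in such a way
that the sum over a $p$-cycle is the coordinate vector of its class in a fixed basis of
$\homo{p}(\KK)$. The main theorem of~\cite{bccdw} says that a basis and an annotation can
be computed in $O(n^\omega)$ time, for every $\KK$ and every $p$. Its proof starts from
the fast LSP-decomposition of Ibarra, Moran, and Hui~\cite{imh} and from fast matrix
inversion~\cite{bh}. From these it derives routines for column bases and coordinates.
It then builds a cycle basis with sentinel simplices, extracts a second cycle basis that
extends a boundary basis, and solves a linear system to pass from one to the other.

Our idea is that annotations compose. Each row of $\partial_p$ is a test that cycles must
pass, and each column of $\partial_{p+1}$ is a relation that annotations must respect.
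Any collection of tests and relations has a homology of its own. We describe it by a
matrix $H$ whose columns are basis cycles and a matrix $\Phi$ whose columns are
annotations. For one test or one relation, $H$ and $\Phi$ can be written down at once.
A longer list is split into halves $(A_1,B_1)$ and $(A_2,B_2)$, where $A_i$ holds tests
and $B_i$ holds relations, and is treated as follows:
\begin{equation}\label{eq:alg}
\begin{aligned}
&(H_1,\Phi_1)\leftarrow \textsc{Solve}(A_1,B_1);\\
&(H_2,\Phi_2)\leftarrow \textsc{Solve}(A_2H_1,\ \Phi_1B_2);\\
&\textbf{return } (H_1H_2,\ \Phi_2\Phi_1).
\end{aligned}
\end{equation}
This is the entire algorithm. It is fast because $m$ constraints eliminate at most $m$
coordinates, so $H$ and $\Phi^T$ consist of an identity matrix and at most $m$ further rows.

Other routes to annotations are known. Busaryev, Dey, and Wang~\cite{bdw} use matrix
reduction, and Dey, Fan, and Wang~\cite{dfw} update an annotation as simplices are
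inserted. Edelsbrunner and \"Olsb\"ock~\cite{eo} obtain canonical homology and cohomology
bases from two exhaustive reductions. These methods are elementary, but they work one
pivot at a time and do not reach the $O(n^\omega)$ bound. To reach it, one can compute a
kernel and then a cokernel with a fast rank-revealing elimination~\cite{jps}, which in
turn calls a fast triangular solver. One can also start from the cycles and cocycles that
Morozov and Skraba~\cite{ms} compute in matrix multiplication time for the harder problem
of persistence. Their column algorithm inverts triangular blocks. Their row algorithm
avoids inversion, at the price of column permutations and a two-stage batch update.
Our proof has no separate layer of fast linear algebra. The statement proved by induction
is the annotation theorem itself, and the only identity it needs from topology is
$\partial_p\partial_{p+1}=0$.

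The ingredients have a long history. The pair $(H,\Phi)$ is what remains of a chain
contraction when one keeps a single dimension and discards the homotopy. Computing
homology by composing contractions is standard~\cite{kms,gr,rs}. Our rule for one relation
is the annotation update of~\cite{dfw}, which goes back to de Silva, Morozov, and
Vejdemo-Johansson~\cite{dmv}. Halving is the usual way to speed up
elimination~\cite{strassen,bh,imh}, and when there are only tests, \eqref{eq:alg} is a form
of recursive Gauss--Jordan elimination, close to that of Storjohann~\cite{storjohann}.
What we add is the observation that one such recursion can treat tests and relations
alike and return the basis and the annotation directly. We have not found this
argument in the literature.

\paragraph{Applications.}
Besides annotations, the applications in~\cite{bccdw} need one more matrix routine,
which selects the earliest basis among the columns of a matrix. The
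recursion~\eqref{eq:alg} does this too. Hence matrix decompositions can be removed from
all of those applications with no loss in running time.

\paragraph{Structure of the paper.}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:matrix} bounds the cost
of the products in~\eqref{eq:alg}. Section~\ref{sec:annotation} proves the theorem.
Section~\ref{sec:independence}, which the proof does not use, treats the applications.
Section~\ref{sec:conclusions} contains closing remarks.

\section{Background}
\label{sec:background}

\paragraph{Homology.}
Coefficients are in $\ZZ_2$. We keep minus signs in our formulas so that they remain
correct over other fields. Let $\KK$ be a simplicial complex with $n$ simplices, not
necessarily connected, and let $p\ge 0$. A $p$-chain is a column vector indexed by the
$p$-simplices. The boundary matrices $\partial_p$ and $\partial_{p+1}$ can be written down
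in $O(n^2)$ time and satisfy $\partial_p\partial_{p+1}=0$. The \emph{$p$-cycles} are the
vectors in $\ker\partial_p$, and $\homo{p}(\KK)=\ker\partial_p/\im\partial_{p+1}$. We write
$g$ for the dimension of this space and $[z]$ for the class of a cycle $z$.

\paragraph{Matrices.}
Rows and columns are indexed by finite ordered sets, which may be empty. The submatrices
of $M$ formed by the rows in $S$ and by the columns in $S$ are $M[S,\cdot]$ and
$M[\cdot,S]$. As in~\cite{bccdw}, we fix $\omega>2$ such that a product of two $k\times k$
matrices takes $O(k^\omega)$ time.

\section{Efficient Matrix Operations}
\label{sec:matrix}

The matrices produced by our algorithm have the following shape.

\begin{definition}[Extension]
Let $S\subseteq X$. An $X\times S$ matrix $H$ is an \emph{$m$-extension} if
$H[S,\cdot]=I$ and $|X\setminus S|\le m$. It is stored as the set $S$ together with the
rows $H[X\setminus S,\cdot]$.
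\end{definition}

\begin{proposition}\label{prop:products}
Let $H$ be an $X\times S$ $m$-extension, where $|X|\le n$ and $1\le m\le n$.
\begin{itemize}
\item[\textup{(a)}] If $M$ has at most $m$ rows, then $MH$ can be computed in
$O(nm^{\omega-1})$ time.
\item[\textup{(b)}] If $H'$ is an $S\times S'$ $m$-extension, then $HH'$ is a
$2m$-extension and can be computed in $O(nm^{\omega-1})$ time.
\end{itemize}
\end{proposition}
\begin{proof}
For (a), write $MH=M[\cdot,S]+M[\cdot,X\setminus S]\,H[X\setminus S,\cdot]$. The two
factors on the right have sizes at most $m\times m$ and $m\times n$, so
$\lceil n/m\rceil$ products of $m\times m$ matrices suffice.

For (b), the rows of $HH'$ in $S$ form $H'$. In particular, the rows in $S'$ form the
identity, and $|X\setminus S'|\le 2m$. The rows outside $S$ form
$H[X\setminus S,\cdot]\,H'$, which we compute by (a).
\end{proof}

\section{Annotating \texorpdfstring{$\boldsymbol{p}$}{p}-simplices}
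\label{sec:annotation}

We first state the problem in a form that survives the recursion.

\begin{definition}[Systems and solutions]
A \emph{system} on a set $X$ of coordinates is a pair of matrices $(A,B)$ with $AB=0$,
where $X$ indexes the columns of $A$ and the rows of $B$. Its \emph{constraints} are the
rows of $A$, called \emph{tests}, and the columns of $B$, called \emph{relations}.
A \emph{solution} is a pair $(H,\Phi)$ of an $X\times S$ matrix and an $S\times X$ matrix,
for some $S\subseteq X$, such that
\begin{itemize}
\item[\textup{(i)}] $AH=0$, \ $\Phi B=0$, \ $\Phi H=I$;
\item[\textup{(ii)}] $z-H\Phi z\in\im B$ for every $z\in\ker A$.
\end{itemize}
\end{definition}

We construct solutions in three steps.

\paragraph{Step 1: Solving one constraint.}
If the only constraint is the zero vector, take $S=X$ and $H=\Phi=I$. Otherwise let $j$ be
the first coordinate at which it is nonzero, and take $S=X\setminus\{j\}$. In the formulas
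below we display coordinate $j$ ahead of the others, and write a vector as
$z=\binom{t}{x}$ accordingly.

For a test $[\,1\mid a\,]$, take
$$
H=\begin{bmatrix}-a\\ I\end{bmatrix},\qquad \Phi=[\,0\mid I\,].
$$
If $z$ passes the test, then $t=-ax$, and so $H\Phi z=z$. For a relation $\binom{1}{b}$, take
$$
H=\begin{bmatrix}0\\ I\end{bmatrix},\qquad \Phi=[\,-b\mid I\,].
$$
Then $z-H\Phi z=t\binom{1}{b}$ for every $z$. Thus (ii) holds in both cases, and (i) is
immediate. In all cases $H$ and $\Phi^T$ are $1$-extensions.

\paragraph{Step 2: Composing solutions.}
Divide the constraints of a system $(A,B)$ into two groups in any way, so that up to order
$A=\left[\begin{smallmatrix}A_1\\ A_2\end{smallmatrix}\right]$ and $B=[\,B_1\mid B_2\,]$.
All four products $A_iB_j$ vanish. In particular $(A_1,B_1)$ is a system.

\begin{proposition}[Composition]\label{prop:compose}
If $(H_1,\Phi_1)$ solves $(A_1,B_1)$, then $(A',B')=(A_2H_1,\Phi_1B_2)$ is a system.
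If $(H_2,\Phi_2)$ solves $(A',B')$, then $(H,\Phi)=(H_1H_2,\Phi_2\Phi_1)$ solves $(A,B)$.
\end{proposition}
\begin{proof}
Let $z\in\ker A$. By (ii) for the first solution, $H_1\Phi_1z=z-B_1x$ for some $x$. Hence
\begin{equation}\label{eq:cycle}
A'\Phi_1z=A_2z-A_2B_1x=0.
\end{equation}
Taking for $z$ the columns of $B_2$ gives $A'B'=0$, which is the first claim.

Condition (i) holds because
\begin{gather*}
A_1H=(A_1H_1)H_2=0,\qquad A_2H=A'H_2=0,\\
\Phi B_1=\Phi_2(\Phi_1B_1)=0,\qquad \Phi B_2=\Phi_2B'=0,\qquad
\Phi H=\Phi_2(\Phi_1H_1)H_2=I.
\end{gather*}
For (ii), let $z\in\ker A$ again. By~\eqref{eq:cycle} we may apply (ii) for the second
solution to $\Phi_1z$. This gives $H_2\Phi_2\Phi_1z=\Phi_1(z-B_2y)$ for some $y$. The vector
$z-B_2y$ lies in $\ker A_1$, so (ii) for the first solution gives, for some $x'$,
$$
H\Phi z=H_1\Phi_1(z-B_2y)=z-B_2y-B_1x'.
$$
Therefore $z-H\Phi z\in\im B$.
\end{proof}

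As an example, take the graph with edges $e_1=vx$, $e_2=wx$, $e_3=uv$, $e_4=vw$, $e_5=uw$,
and fill the triangle $uvw$. The four vertex tests have a solution in which $\Phi_1$ keeps
the coordinates $e_4,e_5$, and the columns of $H_1$ are $e_1+e_2+e_4$ and $e_1+e_2+e_3+e_5$.
The relation $e_3+e_4+e_5$ becomes $\binom11$, for which Step~1 gives $H_2=\binom01$ and
$\Phi_2=[\,1\ \ 1\,]$. The products are the basis cycle $e_1+e_2+e_3+e_5$ and the
annotation that is $1$ on $e_4,e_5$ and $0$ elsewhere.

\paragraph{Step 3: Halving the constraints.}
Let \textsc{Solve} be the procedure that uses Step~1 when there is one constraint, and
otherwise splits the constraints into two equal groups and runs~\eqref{eq:alg}.

\begin{proposition}\label{prop:solve}
Consider a system with at most $n$ coordinates and $m\le n$ constraints, where $m$ is a
power of two. In $O(nm^{\omega-1})$ time, \textsc{Solve} returns a solution $(H,\Phi)$ in
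which $H$ and $\Phi^T$ are $m$-extensions.
\end{proposition}
\begin{proof}
We use induction on $m$. Step~1 settles $m=1$ in $O(n)$ time. For $m>1$, both recursive
calls receive systems with $m/2$ constraints and at most $n$ coordinates, and the output is
a solution by Proposition~\ref{prop:compose}. The matrices $H_1,H_2,\Phi_1^T,\Phi_2^T$ are
$(m/2)$-extensions. Proposition~\ref{prop:products}(a) computes $A_2H_1$ and
$(\Phi_1B_2)^T=B_2^T\Phi_1^T$. Proposition~\ref{prop:products}(b) computes $H=H_1H_2$ and
$\Phi^T=\Phi_1^T\Phi_2^T$, and shows that they are $m$-extensions. The running time thus obeys
$$
T(m)\le 2\,T(m/2)+O(nm^{\omega-1}).
$$
Level $i$ of the recursion costs $O(2^{-i(\omega-2)}\,nm^{\omega-1})$, and these costs form
a convergent geometric series because $\omega>2$.
\end{proof}

\begin{theorem}[Busaryev et al.~\cite{bccdw}]\label{thm:main}
Let $\KK$ be a simplicial complex with $n$ simplices, let $p\ge0$, and let
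$g=\dim\homo{p}(\KK)$. In $O(n^\omega)$ time one can compute $p$-cycles $h_1,\dots,h_g$
whose classes form a basis of $\homo{p}(\KK)$, and a vector $\ann(\sigma)\in(\ZZ_2)^g$ for
each $p$-simplex $\sigma$, such that for every $p$-cycle $z$ the sum
$\sum_{\sigma\in z}\ann(\sigma)$ is the coordinate vector of $[z]$ in this basis.
\end{theorem}
\begin{proof}
The system $(\partial_p,\partial_{p+1})$ has at most $n$ coordinates and at most $n$
constraints. Add zero relations until the number of constraints is the least power of two
that is at least $n$. Proposition~\ref{prop:solve} then gives a solution $(H,\Phi)$ in
$O(n^\omega)$ time. Let $h_1,h_2,\dots$ be the columns of $H$, and let $\ann(\sigma)$ be
column $\sigma$ of $\Phi$.

The $h_i$ are cycles because $\partial_pH=0$. Their classes are independent, for if
$Hx=\partial_{p+1}y$, then $x=\Phi Hx=\Phi\partial_{p+1}y=0$. By (ii), every cycle $z$
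satisfies $[z]=\sum_i(\Phi z)_i\,[h_i]$. So the classes $[h_i]$ form a basis, there are $g$
of them, and $[z]$ has coordinate vector $\Phi z=\sum_{\sigma\in z}\ann(\sigma)$.
\end{proof}

\section{Null Homology and Independence}
\label{sec:independence}

We recall how annotations are used in~\cite{bccdw}, and supply the one further routine
needed there. Write $\ann(z)=\sum_{\sigma\in z}\ann(\sigma)$.

\paragraph{Null homology.}
A cycle $z$ bounds exactly when $\ann(z)=0$, and two cycles are homologous exactly when
their annotations agree. For cycles with $t$ simplices in total, either test takes
$O(tg)$ time.

\paragraph{Independence.}
The \emph{earliest basis} of a matrix consists of the columns that are not combinations of
columns to their left. Given cycles $z_1,\dots,z_k$, the earliest basis of
$[\,\ann(z_1)\cdots\ann(z_k)\,]$ picks out a maximal subset with independent classes.

\begin{proposition}\label{prop:earliest}
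For $g\ge1$, the earliest basis of a $g\times k$ matrix $A$ can be found in
$O((g+k)g^{\omega-1})$ time.
\end{proposition}
\begin{proof}
Pad $A$ with fewer than $g$ zero rows so that the number of rows is a power of two. Run
\textsc{Solve} with these tests and no relations, on $X=\{1,\dots,k\}$. This takes the
stated time by Proposition~\ref{prop:solve}. We claim that the earliest basis is indexed
by $X\setminus S$.

The output satisfies $H[i,s]=0$ whenever $i>s$. Indeed, this holds in Step~1 because $j$ is
the first nonzero coordinate of the test, and it is preserved under products. Since also
$H[s,s]=1$ and $AH=0$, each column of $A$ indexed by $S$ is a combination of earlier
columns. Hence the earliest basis avoids $S$. By (i) and (ii), the columns of $H$ form a
basis of $\ker A$, so $|X\setminus S|=\rank A$. This is the size of the earliest basis,
which proves the claim.
\end{proof}

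The two optimization algorithms of~\cite{bccdw} use matrix decompositions only to annotate
edges and to find the earliest basis of a $g\times O(n^2)$ matrix.
Theorem~\ref{thm:main} and Proposition~\ref{prop:earliest} can therefore be substituted,
with the shortest-path arguments given there left as they are. The bounds remain
$O(n^\omega+n^2g^{\omega-1})$ for a shortest basis of $\homo{1}(\KK)$ and
$O(n^\omega)+2^{O(g)}n^2\log n$ for a shortest homologous $1$-cycle. The later
$O(n^\omega+n^2g)$ algorithm of Dey, Li, and Wang~\cite{dlw} for the first problem also
starts from Theorem~\ref{thm:main}.

\section{Conclusions}
\label{sec:conclusions}

We have obtained the annotation theorem from a recursion that performs four matrix products
per call. The argument applies to any two matrices with $AB=0$, so it covers cell complexes
and relative homology as well. It also works over any field, with time counted in field
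operations. The only change to the algorithm is that in Step~1 the constraint is first
scaled so that its entry at $j$ equals $1$. If matrices could be multiplied in $O(n^2)$
time, all levels of the recursion would cost the same, and the bound would be
$O(n^2\log n)$.

The time bound itself is that of~\cite{bccdw}. Our algorithm makes no use of the sparsity
of boundary matrices, and we do not know whether a recursion this simple can benefit
from it.

\end{document}
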